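\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\UT}{UT}

\title{A short proof of the upper-tail theorem for irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

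\begin{document}

\begin{abstract}
  Let $H$ be a connected, irregular graph with maximum degree $\Delta$ and let $X_H$ count the copies of $H$ in $G_{n,p}$.
  Cohen Antonir, Harel, Mousset, and Samotij recently expressed the logarithmic upper-tail probability of $X_H$ through an entropic variational problem, in a range of densities that reaches polynomially below $n^{-1/\Delta}$.
  We give a short, self-contained proof of their theorem in its full range.
  The lower bound on the probability comes from one application of the Cauchy--Schwarz inequality to a planted graph whose vertices are placed independently at random.
  For the upper bound, the structured subgraph that the theorem calls for is obtained as a maximiser of a penalised subgraph count.
  Apart from one elementary proposition about the parameters, the argument treats all densities alike.
\end{abstract}

\maketitle

\section{Introduction}

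Fix a graph $H$ and a constant $\delta>0$, and let $X_H$ count the subgraphs of the binomial random graph $G_{n,p}$ that are isomorphic to $H$.
The upper-tail problem asks for the asymptotics of $\log\Pr(\UT_{H,\delta})$, where
\[
  \UT_{H,\delta}\coloneqq\{X_H\ge(1+\delta)\Ex[X_H]\}.
\]
We consider only densities $p=p(n)$ that tend to zero.

Janson, Oleszkiewicz, and Ruci\'nski~\cite{JOR} determined this logarithm, for every $H$, to within a factor of order $\log(1/p)$.
The gap was closed for triangles by Chatterjee~\cite{Cha} and by DeMarco and Kahn~\cite{DK1}, who also treated larger cliques~\cite{DK2}.
Leading constants first came from the theory of nonlinear large deviations, initiated by Chatterjee and Dembo~\cite{CD} and developed in~\cite{Aug,CoD,CDP,Eld}.
When $p$ is not too small, this theory reduces the question to a mean-field variational problem, which was solved in~\cite{BGLZ,LZ}.

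A combinatorial method was introduced by Harel, Mousset, and Samotij~\cite{HMS}.
For $G\subseteq K_n$, write $\Ex_G$ for expectation conditioned on $G\subseteq G_{n,p}$, and call $G$ a \emph{$\delta$-seed} if $\Ex_G[X_H]\ge(1+\delta)\Ex[X_H]$.
The method shows that the upper tail is caused by small seeds and then takes a union bound over suitable subgraphs of these seeds.
With the refinement of Basak and Basu~\cite{BB}, it essentially settles the problem for connected regular graphs.
For connected irregular graphs with maximum degree $\Delta$, Basak and Karmakar~\cite{BK} found the asymptotics when $p\gg n^{-1/\Delta}$, and Akhmejanova and \v{S}ileikis~\cite{AS} solved the case of stars.

Polynomially below $n^{-1/\Delta}$, the number of ways to place a seed in $K_n$ affects the answer; a similar effect was found for induced $4$-cycles in~\cite{Coh}.
Cohen Antonir, Harel, Mousset, and Samotij~\cite{CHMS} built this entropy into a new variational problem and proved that it governs the upper tail of every connected irregular graph.
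Our purpose is to give a simpler proof of their theorem.
Its statement needs several definitions, all taken from~\cite{CHMS}.

From now on, $H$ is connected and irregular, with maximum degree $\Delta\ge2$.
Let $\cJ$ consist of the bipartite graphs $H[A,N(A)]$ formed by the edges of $H$ that meet $A$, where $A$ ranges over the nonempty independent sets of $H$ all of whose vertices have degree $\Delta$.
Let $r$ be the largest of the ratios $|A|/|N(A)|$, let $\cJ^*\subseteq\cJ$ consist of the graphs that attain it, and let $d_H$ be the smallest degree of a vertex in a member of $\cJ^*$.
Put
\[
  f\coloneqq\max\{n(np^\Delta)^r,\,n^2p^\Delta\},\qquad
  g\coloneqq\min\{n,f\},\qquad
  \lambda\coloneqq\log(1/p),\qquad
  \omega\coloneqq\log\lambda .
\]
We say that the density $p$ is \emph{low} if $p\le n^{-1/\Delta}(\log n)^{-\omega}$.

\begin{definition}[hub-cores]
  A graph $G\subseteq K_n$ without isolated vertices is a \emph{hub-core} if it has a vertex cover of size at most
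  \[
    \min\bigl\{e_G/\omega,\ \omega^3\cdot\max\{1,(e_G/f)^{v_H}\}\cdot\max\{1,e_G/n\}\bigr\}
  \]
  and, in case $p$ is low, its minimum degree is at least $d_H$.
\end{definition}

\begin{definition}[the entropic variational problem]
  For $\gamma>0$, let $\cL_\gamma$ be the family of hub-cores that are $\gamma$-seeds and have at most $f\lambda^2$ edges. Define
  \[
    \tau(G)\coloneqq e_G\lambda-v_G\log(en/g)
    \qquad\text{and}\qquad
    \psi_H^*(\gamma)\coloneqq\min\{\tau(G):G\in\cL_\gamma\}.
  \]
\end{definition}

It remains to specify the range of densities.
Denote by $\alpha_J^*$ the fractional independence number of a graph $J$ and, for nonempty $J\subseteq H$, put
\[
  a_J\coloneqq v_J-\alpha_J^*-e_J/\Delta
  \qquad\text{and}\qquad
  c_J\coloneqq e_J-r\Delta\alpha_J^*.
\]
With $m(H)\coloneqq\max\{e_J/v_J:\emptyset\ne J\subseteq H\}$ and the convention $\min\emptyset=\infty$, let
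\[
  \eps_H\coloneqq\min\{a_J/c_J: J\notin\cJ^*,\ c_J>0\}
  \qquad\text{and}\qquad
  p_H\coloneqq\max\{n^{-1/m(H)},\,n^{-1/\Delta-\eps_H}\}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{CHMS}}]
  \label{thm:main}
  Let $H$ be a connected, irregular graph with maximum degree $\Delta\ge2$ and let $0<\eps<\delta$.
  There is a constant $K$ such that, whenever $p_H(\log n)^K\le p\ll1$ and $n$ is sufficiently large,
  \[
    (1-\eps)\,\psi_H^*(\delta-\eps)\le-\log\Pr(\UT_{H,\delta})\le(1+\eps)\,\psi_H^*(\delta+\eps).
  \]
\end{theorem}

Our $K$ depends only on $H$ and $\eps$.
Beyond textbook probability, the proof uses only Hall's theorem, linear programming duality, and Shearer's inequality.
We do not treat the further results of~\cite{CHMS} on stable graphs, which concern densities closer to $p_H$.

\subsection{Relation to the original proof}

The plan of passing from the upper tail to a seed, and from a seed to a hub-core, is that of~\cite{CHMS,HMS}.
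So is the idea of planting many copies of a seed for the lower bound.
We depart from~\cite{CHMS} in three main places.

First, the lower bound in~\cite[Section~8]{CHMS} sums over placements of a seed and controls the overcounting on an auxiliary event.
This event depends on the density and requires a tail estimate of its own.
We replace that argument by a second moment that is bounded by a product over vertices (Proposition~\ref{prop:lower}).
Second moments of planted likelihood ratios are a standard tool in detection problems; see Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ} for a use of them in combinatorics.

Second, the hub-core in~\cite[Proposition~5.6]{CHMS} is the outcome of an edge-deletion process with a moving threshold, whose losses have to be summed.
We choose it in one step, as a maximiser (Proposition~\ref{prop:core}), in the way one classically finds a subgraph of large minimum degree.

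Third, all case distinctions on $p$ are made once, in Proposition~\ref{prop:parameters}.
Along the way, we also dispense with Harris's inequality, the half-integrality of fractional independent sets, the linear program and extremal blow-ups of~\cite[Section~3]{CHMS}, and the variational problem without the entropy term.
Several auxiliary statements below are versions of lemmas in~\cite{CHMS,HMS,JOR}.
We attribute each of them where it appears and prove it in full.

\section{Proof overview}

Both halves of the proof compare a probability with $e^{-\tau(G)}$ and lose a factor of $\lambda^{O(e_G)}$.
The assumption on $p$ makes this loss affordable.
In a hub-core, nearly every vertex lies outside a small vertex cover and has at least $d$ neighbours in it, where $d=d_H$ if $p$ is low and $d=1$ otherwise.
The edges at such a vertex appear with probability at most $p^d$, while its position contributes a factor of about $n/g$.
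We shall see that the product of these two quantities is at most $\lambda^{-M}$, where $M$ can be made as large as we wish by increasing $K$.
Hence $\tau(G)$ exceeds any prescribed multiple of $e_G\log\lambda$.

\subsection{Lower bounds}

Give each vertex of a seed $G$ a private block of about $n/v_G$ vertices of $K_n$ and place it at random in that block.
The second moment of the resulting likelihood ratio involves two independent placements.
At each vertex outside the cover, they either agree, which has probability about $v_G/n$, or disagree, which gains a factor of $p^d$ or better.
The second moment is therefore at most roughly $p^{-e_G}(v_G/n+p^d)^{v_G}$, and this is at most $e^{\tau(G)}\lambda^{O(e_G)}$.

\subsection{Upper bounds}

A moment computation allows us to assume that $G_{n,p}$ contains a seed with at most $f\lambda^2$ edges.
Among its subgraphs, we maximise a weighted count of members of $\cJ$ minus a small multiple of $e_G/(e_G+f)$.
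The penalty is bounded, so the maximiser is still a seed, with a slightly smaller parameter.
Each of its edges contributes at least the increment of the penalty, and this forces an endpoint of large degree.
The maximiser is thus a hub-core, and a union bound finishes the proof.

\section{Preliminaries}

\subsection{Notation and basic facts}

We identify graphs with their edge sets, so that no graph has isolated vertices.
(This does not affect $\eps_H$: adding an isolated vertex to $J$ preserves $a_J$ and decreases $c_J$.)
We write $X$ for $X_H$, $(n)_k$ for the falling factorial, and $\Emb(J,G)$ for the set of injections $V(J)\to V(G)$ that send edges to edges.
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend on $H$ alone.
Inequalities are asserted for sufficiently large $n$, where the threshold may depend on all fixed parameters and on the sequence $p$.
Note that $\lambda,\omega\to\infty$ and that $p\ge p_H\ge n^{-2}$ gives $\lambda\le2\log n$.

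Whenever $J\in\cJ$, we write $J=H[A,B]$ with $B=N(A)$.
As $H$ is connected and irregular, none of its nonempty subgraphs is $\Delta$-regular.
Thus $\Delta|A|=e_J<\Delta|B|$ for every $J\in\cJ$, which shows that $r<1$ and $d_H<\Delta$.
Consequently,
\begin{equation}
  \label{eq:fg}
  f=n^2p^\Delta,\ g=n\quad\text{if }np^\Delta\ge1,
  \qquad\qquad
  f=g=n(np^\Delta)^r\quad\text{if }np^\Delta<1 .
\end{equation}
Finally, every $G\subseteq K_n$ with $xf$ edges satisfies
\begin{equation}
  \label{eq:vertices}
  v_G\le\min\{n,2xf\}\le2\max\{1,x\}\cdot g .
\end{equation}

\subsection{Fractional graph theory}

A \emph{fractional vertex cover} of $J$ is a function $y\colon V(J)\to[0,1]$ with $y_u+y_v\ge1$ for all $uv\in J$; equivalently, $1-y$ is a fractional independent set.
Its least possible total weight is $v_J-\alpha_J^*$, and $1\le v_J-\alpha_J^*\le v_J/2$ if $J$ is nonempty.
The next lemma is the irregular case of~\cite[Lemma~5.3]{HMS}.

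\begin{lemma}
  \label{lem:fractional}
  Every nonempty $J\subseteq H$ satisfies $a_J\ge0$, with equality if and only if $J\in\cJ$.
  In that case, $\alpha_J^*=|B|$.
\end{lemma}

\begin{proof}
  For a fractional vertex cover $y$ of least weight,
  \[
    e_J\le\sum_{uv\in J}(y_u+y_v)=\sum_{v\in V(J)}y_v\deg_Jv\le\Delta(v_J-\alpha_J^*),
  \]
  so $a_J\ge0$.
  If equality holds, then $y_u+y_v=1$ on every edge and $y_v=0$ whenever $\deg_Jv<\Delta$.
  Each component of $J$ has a vertex of the latter kind.
  Hence $y$ is the indicator of a set $A$ that contains exactly one endpoint of each edge of $J$.
  The vertices of $A$ have degree $\Delta$ in $J$, so $A$ is independent in $H$ and $J=H[A,N(A)]$.
  Conversely, if $J\in\cJ$, then $0\le a_J=|B|-\alpha_J^*\le0$, since $e_J=\Delta|A|$ and $B$ is independent in $J$.
\end{proof}

\subsection{Counting embeddings}

We use Shearer's inequality~\cite{CGFS} in the following form.
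Let $\Phi$ be a finite set of functions on a finite set $V$, and let $\Phi_S$ be the set of their restrictions to $S\subseteq V$.
If nonnegative rational weights $w_S$ satisfy $\sum_{S\ni v}w_S=1$ for every $v\in V$, then $|\Phi|\le\prod_S|\Phi_S|^{w_S}$.

Part (i) below is due to Janson, Oleszkiewicz, and Ruci\'nski~\cite{JOR}, following Alon~\cite{Alo} and Friedgut and Kahn~\cite{FK}.
Part (ii) is a variant of~\cite[Lemma~5.14]{HMS}.

\begin{lemma}
  \label{lem:embeddings}
  Let $G$ and $J\subseteq H$ be nonempty graphs.
  \begin{enumerate}
  \item We have $|\Emb(J,G)|\le(2e_G)^{v_J-\alpha_J^*}\,v_G^{2\alpha_J^*-v_J}$.
  \item If $J\in\cJ$ and $uv\in G$, then the number of embeddings of $J$ into $G$ that use $uv$ is at most
    \[
      2e_J\cdot\max\{\deg_Gu,\deg_Gv\}\cdot(2e_G)^{|A|-1}\,v_G^{|B|-|A|-1}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By linear programming duality, there are nonnegative rational weights on the edges of $J$ that sum to $v_J-\alpha_J^*$ and to at most $1$ around each vertex.
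  Give each vertex the weight that it lacks to reach $1$; these weights sum to $2\alpha_J^*-v_J$.
  Now apply Shearer's inequality to $\Emb(J,G)$, which has at most $2e_G$ restrictions to an edge and at most $v_G$ restrictions to a vertex.

  (ii) There are $2e_J$ ways to choose an edge $ab\in J$, with $a\in A$, and map it onto $uv$.
  Since $r<1$, every nonempty $S\subseteq A$ has $|N(S)|>|S|$, so Hall's theorem matches $A$ into $B\setminus\{b\}$.
  The partner of $a$ has at most $\max\{\deg_Gu,\deg_Gv\}$ possible images.
  Each of the other $|A|-1$ matching edges has at most $2e_G$, and each of the remaining $|B|-|A|-1$ vertices has at most $v_G$.
\end{proof}

\section{Planted subgraphs and the rate function}

This section has three results; compare~\cite[Section~4]{CHMS}.
The first splits the effect of planting $G$ into contributions of the subgraphs of $H$.
For nonempty $J\subseteq H$, define
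\[
  t_J(G)\coloneqq\frac{(1-p)^{e_J}\,|\Emb(J,G)|}{(n)_{v_J}\,p^{e_J}}
  \qquad\text{and}\qquad
  \rho_J\coloneqq\frac{f^{v_J-\alpha_J^*}\,g^{2\alpha_J^*-v_J}}{n^{v_J}p^{e_J}} .
\]

\begin{proposition}
  \label{prop:planted}
  For every $G\subseteq K_n$,
  \begin{equation}
    \label{eq:expansion}
    \frac{\Ex_G[X]}{\Ex[X]}=1+\sum_{\emptyset\ne J\subseteq H}t_J(G),
  \end{equation}
  where $J$ runs over all nonempty sets of edges of $H$.
  Moreover, with $x\coloneqq e_G/f$,
  \begin{equation}
    \label{eq:global}
    t_J(G)=O\bigl(\rho_J\,x(1+x)^{v_H}\bigr)
  \end{equation}
  and, if $J\in\cJ$ and $uv\in G$,
  \begin{equation}
    \label{eq:local}
    t_J(G)-t_J(G-uv)=O\left(\rho_J\,(1+x)^{v_H-3}\cdot\frac{\max\{\deg_Gu,\deg_Gv\}}{fg}\right).
  \end{equation}
\end{proposition}

The second result contains everything that we need to know about $p$.
Set
\[
  (\cI,d)\coloneqq
  \begin{cases}
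    (\cJ^*,d_H)&\text{if $p$ is low},\\
    (\cJ,1)&\text{otherwise}.
  \end{cases}
\]
In either case, the members of $\cI$ have minimum degree at least $d$, and the degree condition in the definition of a hub-core says exactly that its minimum degree is at least $d$.

\begin{proposition}
  \label{prop:parameters}
  For every $M>0$, there is a $K=K(H,M)$ such that $p_H(\log n)^K\le p\ll1$ implies:
  \begin{enumerate}
  \item $\rho_J\le1$ for all $J$, with equality if $J\in\cJ^*$, and $\rho_J\le\lambda^{-M}$ if $J\notin\cI$;
  \item $g\ge\lambda^M$;
  \item $p^d\le\lambda^{-M}g/n$.
  \end{enumerate}
\end{proposition}

\emph{In all that follows, $M\ge2v_H+3$ is a constant that is large in terms of $H$ and $\eps$, and $p$ satisfies the hypothesis of Proposition~\ref{prop:parameters}.}
Implicit constants do not depend on $M$.
The third result describes the graphs over which $\psi_H^*$ is a minimum.

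\begin{proposition}
  \label{prop:rate}
  Fix $\gamma>0$. The family $\cL_\gamma$ is nonempty and $\psi_H^*(\gamma)\le\omega f\lambda$.
  Further, if $G\in\cL_\gamma$ has $m$ edges, then:
  \begin{enumerate}
  \item $g\le m\omega$ and $v_G\le2\lambda^2g$;
  \item $G$ has a vertex cover of size at most $\lambda^{2v_H+1}m/g\le m/\lambda$; in particular, $m\ge\lambda$;
  \item $\tau(G)\ge Mm\omega/(2\Delta)$.
  \end{enumerate}
\end{proposition}

\subsection{Planted subgraphs}

\begin{proof}[Proof of Proposition~\ref{prop:planted}]
  If $\varphi\colon V(H)\to V(K_n)$ is a uniformly random injection, then
  \[
    \frac{\Ex_G[X]}{\Ex[X]}=\Ex_\varphi\,p^{-e(\varphi(H)\cap G)}
    =\Ex_\varphi\prod_{uv\in H}\Bigl(1+\frac{1-p}{p}\cdot\1[\varphi(u)\varphi(v)\in G]\Bigr).
  \]
  Expanding the product gives~\eqref{eq:expansion}.
  To get~\eqref{eq:global}, substitute $e_G=xf$ and~\eqref{eq:vertices} into Lemma~\ref{lem:embeddings}(i) and recall that $v_J-\alpha_J^*\ge1$.
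  The same substitution in Lemma~\ref{lem:embeddings}(ii) gives~\eqref{eq:local}, because $\alpha_J^*=|B|\le v_H-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameters}]
  We repeatedly use $\lambda\le2\log n$.
  In particular, for fixed $c>0$, we have $(p_H/p)^c\le\lambda^{-M}$ as soon as $K>M/c$.

  (i) By~\eqref{eq:fg},
  \[
    \rho_J=
    \begin{cases}
      p^{\Delta a_J}&\text{if }np^\Delta\ge1,\\
      n^{-a_J}(n^{1/\Delta}p)^{-c_J}&\text{if }np^\Delta<1.
    \end{cases}
  \]
  If $J\in\cJ$, then Lemma~\ref{lem:fractional} gives $a_J=0$ and $c_J=\Delta(|A|-r|B|)\le0$, with $c_J=0$ precisely when $J\in\cJ^*$.
  Thus $\rho_J\le1$, with equality on $\cJ^*$.
  If $J\in\cJ\setminus\cI$, then $p$ is low and $c_J<0$, so $\rho_J\le(\log n)^{-\omega|c_J|}\le\lambda^{-M}$.

  If $J\notin\cJ$, then $a_J>0$.
  Hence $\rho_J\le\max\{p^{\Delta a_J},n^{-a_J}\}\le\lambda^{-M}$, unless $np^\Delta<1$ and $c_J>0$.
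  In that case, $a_J\ge\eps_Hc_J$ and so $\rho_J\le(n^{1/\Delta+\eps_H}p)^{-c_J}\le(p_H/p)^{c_J}\le\lambda^{-M}$.

  (ii) This is clear if $g=n$.
  Otherwise $g=f$ and, for $J\in\cJ^*$, the equality $\rho_J=1$ reads
  \begin{equation}
    \label{eq:g}
    g^{|B|}=n^{v_J}p^{e_J}.
  \end{equation}
  Since $n^{v_J}p_H^{e_J}\ge1$ and $e_J\ge|B|$, it follows that $g\ge p/p_H\ge\lambda^M$.

  (iii) Suppose that $p$ is not low.
  Then either $g=n$, or else $\log n<\Delta\lambda$ and $g/n\ge np^\Delta\ge(\log n)^{-\Delta\omega}$.
  Either way, $g/n\ge e^{-O(\omega^2)}$, whereas $\lambda^Mp=e^{M\omega-\lambda}$ and $\lambda=e^\omega$.

  If $p$ is low, we use the vertex deletion of~\cite[Lemma~4.8]{CHMS}.
  Choose $J\in\cJ^*$ with a vertex $b$ of degree $d=d_H<\Delta$, necessarily in $B$, and let $J'\coloneqq J-b$.
  No vertex becomes isolated, as $\Delta\ge2$, and $J'\notin\cJ$, as $\Delta$ does not divide $e_{J'}=\Delta|A|-d$.
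  Since $\alpha_{J'}^*\ge|B|-1$ and $f=g\ge1$, part (i) and~\eqref{eq:g} give
  \[
    \lambda^{-M}\ge\rho_{J'}\ge\frac{g^{|B|-1}}{n^{v_J-1}p^{e_J-d}}=\frac{np^d}{g}.\qedhere
  \]
\end{proof}

For later use, note that part (iii) and $g\le n$ yield
\begin{equation}
  \label{eq:entropy}
  0\le\log(en/g)\le d\lambda-M\omega+1\le\Delta\lambda .
\end{equation}

\subsection{Estimating the rate function}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
  Let $G$ be the complete bipartite graph with sides of sizes $s\coloneqq\lceil\omega f/g\rceil$ and $s'\coloneqq\lfloor g/2\rfloor$.
  As $f/g=\max\{1,np^\Delta\}$, both sizes lie between $\omega$ and $n/2$, so $G$ fits in $K_n$.
  Also, $f\le e_G\le\omega f$.
  The first side is a vertex cover with $s\le e_G/\omega$ and $s\le2\omega\max\{1,e_G/n\}$, and all degrees are at least $\omega\ge d$.
  Thus $G$ is a hub-core.
  For $J\in\cJ^*$,
  \[
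    |\Emb(J,G)|\ge(s)_{|A|}(s')_{|B|}=\Omega\bigl(\omega f^{|A|}g^{|B|-|A|}\bigr),
  \]
  so $t_J(G)=\Omega(\omega\rho_J)\to\infty$.
  By~\eqref{eq:expansion}, $G\in\cL_\gamma$, and $\psi_H^*(\gamma)\le e_G\lambda\le\omega f\lambda$.

  Now let $G\in\cL_\gamma$ be arbitrary and write $m=xf$, so that $x\le\lambda^2$.

  (i) By~\eqref{eq:expansion} and~\eqref{eq:global}, we have $\gamma=O(x(1+x)^{v_H})$.
  Hence $x\ge1/\omega$ and $g\le f\le m\omega$.
  The bound on $v_G$ follows from~\eqref{eq:vertices}.

  (ii) By (i), $\max\{1,m/n\}\le m\omega/g$.
  The vertex cover in the definition of a hub-core therefore has size at most $\omega^4\lambda^{2v_H}m/g\le\lambda^{2v_H+1}m/g$.
  This is at most $m/\lambda$, because $g\ge\lambda^M$.

  (iii) The vertices outside this cover are independent and have degree at least $d$, so $v_G\le m/d+m/\lambda$.
  By~\eqref{eq:entropy},
  \[
    \tau(G)\ge m\lambda-\frac md\,(d\lambda-M\omega+1)-\frac m\lambda\cdot\Delta\lambda
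    =m\Bigl(\frac{M\omega-1}{d}-\Delta\Bigr)\ge\frac{Mm\omega}{2\Delta}.\qedhere
  \]
\end{proof}

\section{Upper bounds}

We now bound $\Pr(\UT_{H,\delta})$ from above.
The first step is the moment bound of~\cite[Lemma~3.7]{HMS}, which goes back to~\cite{JOR}.
Counting only those sequences of copies of $H$ that avoid seeds makes a correlation inequality unnecessary.

\begin{lemma}
  \label{lem:seed}
  Let $0<\gamma<\delta$ and let $k$ be a positive integer.
  The probability that $\UT_{H,\delta}$ holds while $G_{n,p}$ contains no $\gamma$-seed with at most $ke_H$ edges is at most $\bigl(\frac{1+\gamma}{1+\delta}\bigr)^k$.
\end{lemma}

\begin{proof}
  Call a sequence $(H_1,\dotsc,H_i)$ of copies of $H$ in $K_n$ \emph{tame} if none of the unions $H_1\cup\dotsb\cup H_j$ with $j\le i$ is a $\gamma$-seed.
  Let $Y_i$ count the tame sequences of length $i$ that lie in $G_{n,p}$, with $Y_0=1$.
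  If a tame sequence has union $G$, then the expected number of its extensions by one copy that lie in $G_{n,p}$ is $p^{e_G}\Ex_G[X]\le p^{e_G}(1+\gamma)\Ex[X]$.
  Hence $\Ex[Y_{i+1}]\le(1+\gamma)\Ex[X]\cdot\Ex[Y_i]$, and so $\Ex[Y_k]\le((1+\gamma)\Ex[X])^k$.
  On the event in question, $Y_k=X^k\ge((1+\delta)\Ex[X])^k$.
  Markov's inequality completes the proof.
\end{proof}

The second step finds a hub-core in every small seed.

\begin{proposition}
  \label{prop:core}
  Fix $\gamma,\eta>0$.
  Every $(\gamma+2\eta)$-seed with at most $f\lambda^2$ edges contains a member of $\cL_\gamma$.
\end{proposition}

\begin{proof}
  Let $G_0$ be such a seed and put $F\coloneqq\sum_{J\in\cI}t_J$.
  By~\eqref{eq:global} and Proposition~\ref{prop:parameters}(i), the terms $t_J(G_0)$ with $J\notin\cI$ sum to $O(\lambda^{2v_H+2-M})=o(1)$.
  Thus $F(G_0)\ge\gamma+\eta$ by~\eqref{eq:expansion}.
  Choose $G\subseteq G_0$ to maximise
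  \[
    F(G)-\eta\cdot\frac{e_G}{e_G+f}.
  \]
  Then $F(G)\ge F(G_0)-\eta\ge\gamma$, so $G$ is a $\gamma$-seed.
  Write $m=e_G=xf$.
  By maximality, every $uv\in G$ satisfies
  \begin{equation}
    \label{eq:marginal}
    F(G)-F(G-uv)\ge\eta\Bigl(\frac{m}{m+f}-\frac{m-1}{m-1+f}\Bigr)\ge\frac{\eta}{f(1+x)^2}.
  \end{equation}
  In particular, each edge of $G$ lies in a copy of a member of $\cI$, so $G$ has minimum degree at least $d$.

  Comparing~\eqref{eq:marginal} with~\eqref{eq:local}, we see that each edge of $G$ has an endpoint of degree $\Omega\bigl(\eta g/(1+x)^{v_H-1}\bigr)$.
  As the degrees sum to $2m$ and $\omega\to\infty$, these endpoints form a vertex cover of size at most
  \[
    \omega\,(1+x)^{v_H-1}\,m/g .
  \]
  Since $x\le\lambda^2$ and $g\ge\lambda^M$, this is at most $m/\omega$.
  Since $m/g=\max\{x,m/n\}\le(1+x)\max\{1,m/n\}$, it is also at most $\omega^3\max\{1,x^{v_H}\}\max\{1,m/n\}$.
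  Hence $G$ is a hub-core.
\end{proof}

The last step counts hub-cores, as in~\cite[Lemma~5.7]{CHMS}.

\begin{lemma}
  \label{lem:count}
  Fix $\gamma>0$. At most $(en/g)^v\,e^{O(m\omega)}$ members of $\cL_\gamma$ have $m$ edges and $v$ vertices.
\end{lemma}

\begin{proof}
  We may assume that there is at least one.
  By Proposition~\ref{prop:rate}, each such graph has a vertex cover that meets at most $v\cdot\lambda^{2v_H+1}m/g\le2\lambda^{2v_H+3}m$ pairs of its vertices.
  Choosing the vertex set, then the cover, and then the edges, we find that there are at most
  \[
    (en/v)^v\cdot2^v\cdot\bigl(2e\lambda^{2v_H+3}\bigr)^m
  \]
  such graphs.
  Finally, $v\le2m$ and $(g/v)^v\le e^g\le e^{m\omega}$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:main}]
  Put $\psi\coloneqq\psi_H^*(\delta-\eps)$.
  As $\psi>0$ by Proposition~\ref{prop:rate}(iii), we may assume that $\eps<1$.
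  Apply Lemma~\ref{lem:seed} with $\gamma=\delta-\eps/2$ and $k=\lfloor f\lambda^2/e_H\rfloor$, and then Proposition~\ref{prop:core} with $\gamma=\delta-\eps$ and $\eta=\eps/4$.
  For some $c=c(H,\delta,\eps)>0$, this gives
  \[
    \Pr(\UT_{H,\delta})\le e^{-cf\lambda^2}+\sum_{G\in\cL_{\delta-\eps}}p^{e_G}.
  \]
  The first term is $o(e^{-\psi})$, because $\psi\le\omega f\lambda$.
  In the sum, the graphs with $m$ edges and $v$ vertices share a common value $\tau\ge\psi$ of $\tau(G)$.
  By Lemma~\ref{lem:count} and Proposition~\ref{prop:rate}(iii), their total contribution is at most
  \[
    e^{-\tau+O(m\omega)}\le e^{-(1-\eps)\tau-m\omega}\le e^{-(1-\eps)\psi}\lambda^{-m},
  \]
  since $M$ is large in terms of $H$ and $\eps$.
  As $v\le2m$ and $\sum_{m\ge1}2m\lambda^{-m}=o(1)$, we conclude that $\Pr(\UT_{H,\delta})\le e^{-(1-\eps)\psi}$.
\end{proof}

\section{Lower bounds}

The following inequality is not asymptotic.
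It holds for every nonempty graph $H$, every $n\ge v_H$, and every $p\in(0,1)$.

\begin{proposition}
  \label{prop:lower}
  Let $\delta,\eps>0$.
  If $G\subseteq K_n$ is a $(\delta+\eps)$-seed and $U$ is an independent set of $G$, then
  \[
    \Pr(\UT_{H,\delta})\ge\eps^2p^{2e_H}\cdot p^{e_G}\prod_{u\in U}\Bigl(\frac{2v_G}{n}+p^{\deg_Gu}\Bigr)^{-1}.
  \]
\end{proposition}

\begin{proof}
  Assign to the vertices of $G$ pairwise disjoint blocks of $\lfloor n/v_G\rfloor\ge n/(2v_G)$ vertices of $K_n$.
  Let $\varphi$ send each vertex of $G$ to a uniformly random element of its block, independently of the other vertices and of $G_{n,p}$.
  Averaging over $\varphi$ only, define a function of $G_{n,p}$ by
  \[
    Z\coloneqq p^{-e_G}\cdot\Pr_\varphi\bigl(\varphi(G)\subseteq G_{n,p}\bigr).
  \]

  Every $\varphi(G)$ is a $(\delta+\eps)$-seed, and $X\le p^{-e_H}\Ex[X]$ always.
  Therefore, as observed in~\cite{HMS},
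  \[
    1+\delta+\eps\le\frac{\Ex_{\varphi(G)}[X]}{\Ex[X]}\le1+\delta+p^{-e_H}\,\Pr\bigl(\UT_{H,\delta}\mid\varphi(G)\subseteq G_{n,p}\bigr)
  \]
  for each fixed $\varphi$.
  It follows that
  \[
    \Ex\bigl[Z\cdot\1[\UT_{H,\delta}]\bigr]=\Ex_\varphi\,\Pr\bigl(\UT_{H,\delta}\mid\varphi(G)\subseteq G_{n,p}\bigr)\ge\eps p^{e_H}.
  \]

  Let $\varphi'$ be an independent copy of $\varphi$.
  If $\varphi(u)\ne\varphi'(u)$, then $\varphi(u)$ is not a vertex of $\varphi'(G)$, so all $\deg_Gu$ edges of $\varphi(G)$ at $\varphi(u)$ are missing from $\varphi'(G)$.
  For distinct $u\in U$, these sets of edges are disjoint.
  The events $\varphi(u)=\varphi'(u)$ are independent, and each has probability at most $2v_G/n$.
  Hence
  \[
    \Ex[Z^2]=p^{-e_G}\,\Ex_{\varphi,\varphi'}\,p^{e(\varphi(G)\setminus\varphi'(G))}
    \le p^{-e_G}\prod_{u\in U}\Bigl(\frac{2v_G}{n}+p^{\deg_Gu}\Bigr).
  \]
  By the Cauchy--Schwarz inequality, $\eps^2p^{2e_H}\le\Ex[Z^2]\cdot\Pr(\UT_{H,\delta})$, and the proposition follows.
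\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:main}]
  Choose $G\in\cL_{\delta+\eps}$ with $\tau(G)=\psi_H^*(\delta+\eps)$ and let $m\coloneqq e_G$.
  By Proposition~\ref{prop:rate}(ii), $G$ has an independent set $U$ with $|U|\ge v_G-m/\lambda$.
  Propositions~\ref{prop:rate}(i) and~\ref{prop:parameters}(iii) show that, for every $u\in U$,
  \[
    \frac{2v_G}{n}+p^{\deg_Gu}\le\frac{4\lambda^2g}{n}+p^d\le\frac{5\lambda^2g}{n}.
  \]
  Proposition~\ref{prop:lower} now gives
  \begin{align*}
    -\log\Pr(\UT_{H,\delta})
    &\le m\lambda-|U|\log(en/g)+|U|\log(5e\lambda^2)+2e_H\lambda+2\log(1/\eps)\\
    &\le\tau(G)+O(m\omega),
  \end{align*}
  where we used~\eqref{eq:entropy}, $|U|\le2m$, and $\lambda\le m$.
  By Proposition~\ref{prop:rate}(iii), the error term is at most $\eps\tau(G)$, since $M$ is large in terms of $H$ and $\eps$.
\end{proof}

\end{document}
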